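# Multi-pass estimation for shallow ReLU networks: Minimax rates and memory requirements

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies regression over two-layer ReLU networks of bounded variation norm in dimension $d$, when the learner reads $n$ observations in $T$ passes and keeps only $M$ bits. We determine the minimax risk up to logarithmic factors for all $n$ and $M$ when $T$ is polylogarithmic, and for every $T$ when $d\le4$. A network with $W=n^{d/(2d+3)}$ neurons is large enough to attain the classical rate. For $d\le3$, about $W$ bits also suffice to find such a fit. For $d\ge4$, every learner attaining the classical rate needs $MT\ge W^{\gamma_d-o(1)}$, where $\gamma_4=4/3$ and $\gamma_d=2(d^2-3)/(d^2+3)$ for $d\ge5$. These exponents are sharp. The lower bound combines truncated likelihood ratios with an incidence estimate for thin slabs. The upper bound uses a multiscale sketch of the data.

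## 1 Introduction

In regression with shallow neural networks, a response $Y$ depends on a covariate $X$ in the unit ball $\Omega\subset\mathbb R^d$ through

$$Y=f^*(X)+\varepsilon,\qquad f^*(x)=\int_{\mathcal Z}\sigma_z(x)\,d\pi(z),\qquad \|\pi\|_{\rm TV}\le1. \tag{1.1}$$

Here $\sigma_z(x)=(z\cdot\tilde x)_+$ with $\tilde x=(x,1)$, the parameter set is $\mathcal Z=\{z\in\mathbb R^{d+1}:\|z\|_\infty=1\}$, and $\mathbb E[\varepsilon\mid X]=0$. We write $\mathcal V$ for the class of such functions. Up to an equivalent norm, it is the unit ball of the ReLU variation space. Its minimax squared error from $n$ observations is $n^{-(d+3)/(2d+3)}$ up to logarithms, and a network with about $W=n^{d/(2d+3)}$ neurons attains this rate (Parhi and Nowak, 2023; Yang and Zhou, 2023).

These results concern estimators that have the whole sample at hand. Training methods instead sweep through the data a few times and retain only the weights and the optimizer state. This raises two questions. What accuracy is possible with a given amount of memory? Is memory comparable to the final network enough for the classical rate? To our knowledge, both have been open for $\mathcal V$.

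### 1.1 Our Contributions

For $d\ge4$ put

$$\Psi(n,M)=\min\Big\{(nM)^{-\frac3{d+3}},\ n^{-\frac2{d+1}}M^{-\frac{d^2+3}{2d(d+1)}}\Big\}, \tag{1.2}$$

and put $\Psi=0$ for $d\le3$.

The first contribution is a lower bound for all learners with $M$ bits and $T$ passes. By Theorem 2, their worst-case risk is, up to logarithms, at least

$$n^{-\frac{d+3}{2d+3}}+M^{-\frac{d+3}{d}}+\Psi(n,MT).$$

The three terms are the costs of noise, of storing the answer, and of searching for it. The main difficulty is that a later pass can foresee observations it has not yet reached. We show that only $O(MT)$ covariates are foreseen on average, and we factor them out of the likelihood. The remaining likelihood is truncated at a barrier that depends on the binary expansion of the time index.

The second contribution is an estimator attaining the same expression with $\Psi(nT,M)$ as its last term (Theorem 1). The two branches of (1.2) correspond to two uses of memory: running sums for a group of neurons, or raw observations from a thick slab.

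The third contribution is the sharp memory exponent for the classical rate (Corollary 3). It exceeds the exponent of the optimal width exactly when $d\ge4$, and it tends to twice that exponent as $d$ grows. In this sense, training in few epochs requires polynomial overparameterization, whatever the architecture or update rule.

### 1.2 Related Work

Rates for shallow networks that do not deteriorate with the dimension go back to Barron (1994); see also Bach (2017). Siegel and Xu (2024) found the metric entropy of $\mathcal V$. Quan and Lin (2022) ask the two questions above for one-pass nonparametric estimation. They and Zhang and Simon (2022) show that, for Sobolev classes, the memory needed for the classical rate is essentially the number of coefficients in the estimate. Our results show that this principle fails for $\mathcal V$.

Memory lower bounds are known for sparse regression (Steinhardt and Duchi, 2015), correlation detection (Dagan and Shamir, 2018), sparse classification (Brown et al., 2022), and parity learning in one or several passes (Raz, 2017; Lyu et al., 2023). Garg et al. (2021) treated noisy parities, and the optimal dependence on the noise is obtained in the preprints arXiv:2612.49123 and arXiv:2612.50783. Edelman et al. (2023) trade width against training time for sparse parities, using statistical queries. None of these gives (1.2), whose second branch comes from the geometry of hyperplanes.

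Several ingredients are borrowed. The upper bound interpolates in the neuron parameter, as do Siegel and Xu (2024). It subtracts from each $\ell_1$-constrained feature its projection on a Hilbertian component, as in partially linear models (Müller and van de Geer, 2015; Lv et al., 2021). It compresses estimates by the median mechanism of Roth and Roughgarden (2010).

The lower bound uses ridgelets (Candès, 2003), guesses the states between passes (Borodin et al., 1993), and truncates likelihood ratios (Raz, 2017). Our barrier encodes the Rademacher–Menshov decomposition of time. Removing foreseen observations is related to presampling (Unruh, 2007). Lemma 4 uses Maurey's empirical method in the manner of Rudelson and Vershynin (2008) and Haviv and Regev (2016).

### 1.3 Paper Organization

Section 2 defines the learners and the estimator. Section 3 states the rates, Section 4 describes the sketch, and Section 5 concludes. The main proofs are in Appendix A, and the supporting lemmas are proved in Appendix B.

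## 2 Problem Statement and Proposed Method

### 2.1 Notation

The dimension $d\ge2$ is fixed. Constants $c,C$, and those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$, depend only on $d$. We put $\ell=\log_2(2n)$ and assume that $n$ exceeds a constant depending on $d$. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L_2$ of the uniform law on $\Omega$.

With

$$h_1(n,M)=(nM)^{-\frac1{d+3}},\qquad h_2(n,M)=n^{-\frac1{d+1}}M^{-\frac1{d(d+1)}},$$

substitution shows that, for $d\ge4$,

$$\Psi(n,M)=\max(h_1,h_2)^{\frac{3-d}2}(nM)^{-\frac12}. \tag{2.1}$$

Also $\Psi(n,M)\le n^{-(d+3)/(2d)}$ when $M\ge n$.

### 2.2 Learners with Bounded Memory

Let $O_t=(X_t,Y_t)$, $1\le t\le n$, be independent copies of $(X,Y)$. An *$(M,T)$-learner* has a state in $\{0,1\}^M$ and reads $O_1,\dots,O_n$ in this order, $T$ times. Each new state is an arbitrary measurable function of the old state, the current observation, its position and the pass number. The output $\hat f$ is a function of the final state.

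All these functions may depend on a random seed independent of the data. Neither the seed nor the computation within one update is charged. The model includes stochastic gradient methods that cycle through the data, provided that the weights, the optimizer state and any buffer fit in $M$ bits.

### 2.3 Multiscale Decomposition and Estimation

For $j\ge0$ let $\mathcal Z_j=\mathcal Z\cap2^{-j}\mathbb Z^{d+1}$, so that $|\mathcal Z_j|\asymp2^{jd}$. Given $z\in\mathcal Z$, round its coordinates independently and without bias to adjacent multiples of $2^{-j}$. This gives a random point $z^{(j)}\in\mathcal Z_j$. Define

$$\sigma_z^j=\mathbb E\,\sigma_{z^{(j)}},\qquad \psi_{j,z}=\sigma_z-\sigma_z^{j-1}\quad(j\ge1,\ z\in\mathcal Z_j).$$

Fix levels $J\le J'$. Let $\Pi$ be the orthogonal projection on $\mathcal H=\operatorname{span}\{\sigma_z:z\in\mathcal Z_J\}$, and let $\Pi^\perp=\mathrm{Id}-\Pi$. We call the functions $\psi_{j,z}$ with $J<j\le J'$ the *tests*.

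**Lemma 1.** *The functions $\sigma_z-\sigma_z^j$ and $\psi_{j,z}$ vanish outside $\{|z\cdot\tilde x|\le C2^{-j}\}$ and have norm at most $C2^{-3j/2}$. For every $g\in\mathcal V-\mathcal V$,*

$$\|g\|^2\le\|\Pi g\|^2+4\sum_{J<j\le J'}\max_{z\in\mathcal Z_j}|\langle g,\Pi^\perp\psi_{j,z}\rangle|+C2^{-3J'}. \tag{2.2}$$

The sketch of Section 4 provides estimates $\hat v$ of $\Pi f^*$ and $\hat r_{j,z}$ of $\langle f^*,\Pi^\perp\psi_{j,z}\rangle$. Our estimator is any $\hat f\in\mathcal V$ that minimizes, within $1/n$,

$$\mathcal L(f)=\|\Pi f-\hat v\|^2+\sum_{J<j\le J'}\max_{z\in\mathcal Z_j}|\langle f,\Pi^\perp\psi_{j,z}\rangle-\hat r_{j,z}|. \tag{2.3}$$

## 3 Main Results: Minimax Rates

We use two conditions.

**Condition A** (Design condition). $X$ is uniform on $\Omega$.

**Condition B** (Response condition). $\mathbb E[Y\mid X]=f^*(X)$ with $f^*\in\mathcal V$, and $\operatorname{Var}(Y\mid X)\le1$.

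Condition B covers both standard Gaussian errors and labels in $\{-1,1\}$. Define

$$\mathcal R(n,M,T)=\inf\ \sup\ \mathbb E\|\hat f-f^*\|^2,$$

where the infimum is over $(M,T)$-learners and the supremum is over laws satisfying both conditions.

### 3.1 Upper Bounds

**Theorem 1.** *For all $M,T\ge1$,*

$$\mathcal R(n,M,T)\le\ell^{C}\Big(n^{-\frac{d+3}{2d+3}}+M^{-\frac{d+3}d}+\Psi(nT,M)\Big).$$

Thus, in the search term, the estimator uses $T$ passes as it would use $nT$ fresh observations.

### 3.2 Lower Bounds

**Theorem 2.** *For all $M,T\ge1$,*

$$\mathcal R(n,M,T)\ge c\Big(n^{-\frac{d+3}{2d+3}}+M^{-\frac{d+3}d}\Big)+\ell^{-C}\Psi(n,MT).$$

*This holds already for labels in $\{-1,1\}$. For independent standard Gaussian errors it holds with $MT$ replaced by $\max(MT,n^{2/5})$ if $d=4$, and by $\max(MT,n^{0.52})$ if $d\ge5$.*

Since $\Psi(nT,M)\le T\,\Psi(n,MT)$, the two theorems agree up to logarithms for polylogarithmic $T$. They agree up to $n^{o(1)}$ for $T=n^{o(1)}$.

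For $d\le3$ they agree for every $T$. For $d\ge4$ they agree whenever $MT\le n^{2d/(d^2-3)}$, since the first branch of $\Psi(n,MT)$ is then the smaller one. This also settles $d=4$ for every $T$: in the remaining range $MT>n^{8/13}$, we have $\Psi(nT,M)\le n^{-9/13}\le n^{-7/11}$.

**Corollary 3.** *Let $W=n^{d/(2d+3)}$. Put $\gamma_d=1$ for $d\le3$, $\gamma_4=4/3$, and $\gamma_d=2(d^2-3)/(d^2+3)$ for $d\ge5$.*

1. *If $M\ge W^{\gamma_d}$, one pass attains the rate $n^{-(d+3)/(2d+3)}$ up to logarithms.*
2. *Let $d\ge4$ and $\eta>0$. There is $\eta'>0$ such that, for large $n$, the inequality $MT\le W^{\gamma_d-\eta}$ implies $\mathcal R(n,M,T)\ge n^{\eta'-(d+3)/(2d+3)}$. This remains true when the errors are restricted to be standard Gaussian.*
3. *Let $d\ge4$, $1\le\beta<2$ and $0<\epsilon<1/2$. If $\mathcal R(n,M,T)\le\epsilon$ and $MT\le\epsilon^{-\beta}$, then $n\ge c\,\epsilon^{-(2-\beta)d/4}/\log^C(1/\epsilon)$.*

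Without a memory constraint, $O(\epsilon^{-1})$ neurons and $O(\epsilon^{-2})$ observations give risk $\epsilon$ in every fixed dimension. Part 3 shows that the curse of dimensionality returns as soon as $MT$ is polynomially smaller than $\epsilon^{-2}$.

## 4 Sketches and Memory Allocation

The sketch has an integer size parameter $1\le m\le n$. Set

$$D=\lfloor\min(m,W)\rfloor,\qquad \delta_0=D^{-\frac{d+3}d},\qquad\delta=\delta_0+\Psi(nT,m).$$

Choose $J$ with $2^{Jd}\asymp D$, and let $J'$ be the least level with $J'\ge J$ and $2^{-3J'}\le\delta$. Since $D\le W$,

$$D/n\le\delta_0,\qquad D^{-\frac3{2d}}n^{-\frac12}\le\delta_0. \tag{4.1}$$

In particular, there are $O(\ell)$ levels and at most $n^C$ tests.

We estimate inner products by the median of means with $\lceil C\ell\rceil$ batches. From $L$ observations, this estimates $\langle f^*,\psi\rangle=\mathbb E[Y\psi(X)]$ with error at most

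$$C\|\psi\|\sqrt{\ell/(L+1)}. \tag{4.2}$$

The failure probability can be made any fixed negative power of $n$. If there are fewer observations than batches, we return $0$, which also satisfies (4.2).

### 4.1 Counters and Buffers

Let $(b_i)$ be an orthonormal basis of $\mathcal H$. In the first pass we store the batch sums of $Y_tb_i(X_t)$. Their totals give the empirical projection $\hat v$, with $\mathbb E\|\hat v-\Pi f^*\|^2\lesssim D/n$. By linearity, they also give median-of-means estimates of all $\langle f^*,\Pi\psi_{j,z}\rangle$, with $L=n$.

The levels $J<j\le J'$ run in parallel. At level $j$, put $h=2^{-j}$ and divide the tests into $K$ groups, some possibly empty. Cut each pass into $\lceil K/T\rceil$ segments of length $L=\lfloor n/\lceil K/T\rceil\rfloor$, and give each group its own segment. There are two ways to form and process the groups.

**Counters.** Take $K=\lceil|\mathcal Z_j|/m\rceil$ groups of at most $m$ tests. During a segment, keep the batch sums of $Y_t\psi_{j,z}(X_t)$ for the tests in its group.

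**Buffers.** Put $w=(m/(nT))^{1/(d+1)}$, so that $h_2(nT,m)=wm^{-1/d}$. Partition $\mathcal Z$ into $K\asymp w^{-d}$ cells of diameter at most $w$. If $h\le w$, the tests of one cell are supported in a common slab of probability $O(w)$. During a segment, store the observations falling in this slab, with their positions. Their expected number is $O(wL)=O(m)$, and we allow room for $C(m+\ell)$. At the end of the segment they determine all batch sums of the group.

We use buffers when $d\ge4$ and $h<h_2(nT,m)$, and counters otherwise.

### 4.2 Compression of the Estimates

The tests are too numerous for all their estimates to be stored. We compress the estimates using the following cover.

**Lemma 2.** *There is a finite set $\mathcal N\subset L_2$ with $\log|\mathcal N|\lesssim D\ell$ such that every $f\in\mathcal V$ has some $g\in\mathcal N$ with $|\langle f-g,\psi\rangle|\le\delta_0$ for all tests $\psi$.*

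Let $\tau=C\sqrt\ell\,\delta$ with $C$ large. Each level starts with the candidate set $\mathcal N$ and treats its tests in a fixed order. When the estimate for $\psi$ is ready, compare it with a median of $\langle g,\psi\rangle$ over the current candidates.

If they differ by at most $\tau$, store nothing. Otherwise, append the index of $\psi$, the estimate and the sign of the difference to a list. Then keep only the candidates lying strictly on the estimate's side of the median.

Only the list is stored, and it has room for $\log_2|\mathcal N|$ entries. Replaying it recovers the candidate sets, the medians, and hence every estimate within $\tau$. We obtain $\hat r_{j,z}$ by subtracting the estimate of $\langle f^*,\Pi\psi_{j,z}\rangle$ from the recovered value.

### 4.3 Choice of the Sketch Size

Stored numbers are rounded to multiples of $n^{-4}$. The learner aborts and outputs $0$ if some $|Y_t|$ or $|Y_tb_i(X_t)|$ exceeds $n^2$. By Markov's inequality, this has probability $O(n^{-2})$. Otherwise rounding changes each statistic by $O(n^{-2})$, which is negligible compared with $\delta\ge1/n$. The learner also aborts if a buffer or list overflows, or if a candidate set becomes empty.

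Each number takes $O(\ell)$ bits, so the whole sketch takes at most $Cm\ell^3$ bits. We choose $m=\min(n,\lfloor M/(C\ell^3)\rfloor)$ and output $0$ if this is zero.

## 5 Conclusion

For shallow ReLU networks in dimension at least four, finding a minimax optimal fit in few passes takes polynomially more memory than storing it. We have determined the exponent of this gap, together with the whole trade-off between risk, sample size and memory.

Three questions remain. For $d\ge5$ and polynomially many passes, our bounds can differ by a power of $T$. The lower bound does not cover reshuffling between passes. Finally, the estimator is not claimed to be computationally efficient.

## Appendix A. Proofs of the Main Results

### A.1 Proof of Theorem 1

If $m=0$, then $M\lesssim\ell^3$ and the claim is trivial. Otherwise $\delta$ is at most $\ell^C$ times the stated rate, so it suffices to bound the risk by $C\ell^{3/2}\delta$.

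Work on the event that all estimates satisfy (4.2), no buffer overflows, and no value exceeds the threshold $n^2$ of Section 4.3. By union and Chernoff bounds, its complement has probability $O(1/n)$. Since the output always lies in $\mathcal V$, the complement contributes $O(\delta)$ to the risk.

Write $h_i=h_i(nT,m)$ and $E(h)=h^{(3-d)/2}(nTm)^{-1/2}$. By (4.2) and Lemma 1, the error at scale $h$ is at most $C\sqrt\ell$ times

$$h^{3/2}n^{-1/2}+\begin{cases}E(h)&\text{for counters},\\ h^{3/2}(nTw^d)^{-1/2}\le E(h_2)&\text{for buffers}.\end{cases}$$

The first term is $O(\delta)$ by (4.1), because $h\lesssim D^{-1/d}$. For the second term there are three cases.

- If $d\le3$, then $E(h)\lesssim D^{-3/(2d)}n^{-1/2}\le\delta$.
- If $d\ge4$ and $h_2\ge h_1$, the term is at most $E(h_2)=\Psi(nT,m)$.
- If $d\ge4$ and $h_1>h_2$, then $\delta\ge\Psi(nT,m)=h_1^3$. Every level used therefore has $h\gtrsim h_1$, and the term is at most $E(h)\lesssim E(h_1)=\Psi(nT,m)$.

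So every estimate has error $O(\sqrt\ell\,\delta)$. By (4.1), this includes the estimates of $\langle f^*,\Pi\psi_{j,z}\rangle$.

Let $g\in\mathcal N$ correspond to $f^*$ in Lemma 2. The estimate for each test $\psi$ is within $\tau$ of $\langle g,\psi\rangle$, so $g$ is never discarded. Every list entry discards at least half of the candidates, so no list overflows.

It follows that $\mathcal L(f^*)\le\|\hat v-\Pi f^*\|^2+C\ell^{3/2}\delta$. By (2.2),

$$\|\hat f-f^*\|^2\le4\mathcal L(\hat f)+4\mathcal L(f^*)+C\delta\le8\mathcal L(f^*)+C\delta.$$

Taking expectations and using (4.1) completes the proof. ∎

### A.2 Detecting a Thin Slab in Several Passes

The hard instances are built from the following functions.

**Lemma 3.** *There is $h_0>0$ such that, for each $h\le h_0$, there are $N\asymp h^{-d}$ sets $B_\theta\subset\Omega$ and $(C/h)$-Lipschitz functions $\phi_\theta$ on $\Omega$, indexed by $\theta\in[N]$, with $|\phi_\theta|\le1_{B_\theta}$ and the following properties.*

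1. *$ch\phi_\theta\in\mathcal V$.*
2. *$\|\sum_\theta u_\theta\phi_\theta\|^2\asymp h\sum_\theta u_\theta^2$ for all $u\in\mathbb R^N$.*
3. *For $A\subset[N]$, the multiplicity $\mu_A=\sum_{\theta\in A}1_{B_\theta}$ satisfies $\mu_A\lesssim hN$ and $\mathbb E\mu_A(X)^{d+1}\lesssim h|A|^d$.*

The next lemma transfers properties 2 and 3 to the sample, uniformly in $A$ and with weights that may change over time.

**Lemma 4.** *Let $1/n\le h\le h_0$, and let $I\subset[n]$ be an interval of length $L$. Let $X_t\in\Omega$ and $e_t\in\{0,1\}$ be adapted to a filtration $(\mathcal G_t)$, and let $\eta_t\in[0,2]^N$ be predictable. Assume that the measure $\mathbb P(e_t=1,X_t\in\cdot\mid\mathcal G_{t-1})$ is at most twice the uniform law. Put*

$$H_{t,A}=\sum_{\theta\in A}\eta_{t,\theta}\phi_\theta,\qquad I_{A,s}=\{t\in I:e_t=1,\ s/2<\mu_A(X_t)\le s\}.$$

*With probability at least $1-n^{-3}/N$, the following hold for all nonempty $A$, with $k=|A|$, and all $s\in\{1,2,4,\dots\}$ with $s<2k$:*

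$$\sum_{t\in I_{A,s}}H_{t,A}(X_t)^2\le Q_{k,s}:=C\ell^3(Lh+s)k,\qquad |I_{A,s}|\le\nu_{k,s}:=C\ell^2\Big(\frac{Lhk^d}{s^{d+1}}+\frac ks\Big).$$

Let $P_0$ be a law of $O=(X,Y)$ with $X$ uniform. Let $\xi=\xi(O)\in[-1,1]$ satisfy $\mathbb E_0[\xi\mid X]=0$. For $0<a\le1/2$, define

$$g_\theta(O)=a\,\xi\,\phi_\theta(X),\qquad dP_\theta=(1+g_\theta)\,dP_0.$$

**Proposition 4.** *Suppose that $MT\le S\le n$, $1/n\le h\le h_0$, and*

$$a+Sa^2h+na^2h^{d+1}\big[S+(Sa^2)^d\big]\le\ell^{-13d-10}. \tag{A.1}$$

*For a deterministic $(M,T)$-learner, let $\mathrm{TV}_\theta$ be the total variation distance between the laws of its final state under $P_\theta^n$ and $P_0^n$. Then $\sum_\theta\mathrm{TV}_\theta\le N/4$.*

**Proof.** All expectations are under $P_0^n$, and $\mathcal F_t=\sigma(O_1,\dots,O_t)$. The terms $o(\cdot)$ are uniform as $n\to\infty$. Put

$$\Lambda=S\ell^3,\qquad x_0=(\Lambda a^2\ell^{10})^{-1},\qquad\rho=C\ell^8a^2h(\Lambda+x_0^{-d}).$$

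By (A.1), $n\ell\rho=o(N)$.

*Step 1: guessing the states between passes.* Let $\kappa_0$ be the initial state. For a guess $\kappa=(\kappa_1,\dots,\kappa_T)\in(\{0,1\}^M)^T$, run all $T$ passes in parallel, starting pass $i$ from $\kappa_{i-1}$. Let $\Xi_t^\kappa$ be the vector of states after $t$ observations, and let $E_\kappa=\{\Xi_n^\kappa=\kappa\}$. By induction over the passes, exactly one event $E_\kappa$ occurs. Its index $\hat\kappa$ lists the true states at the ends of the passes.

*Step 2: foreseen observations.* Define

$$q_t^\kappa(x)=\frac{\mathbb P(E_\kappa\mid\mathcal F_{t-1},X_t=x)}{\mathbb P(E_\kappa\mid\mathcal F_{t-1})},\qquad e_t^\kappa=1\{q_t^\kappa(X_t)\le2\},$$

with $q_t^\kappa=1$ if the denominator vanishes. The function $q_t^\kappa$ depends on the past only through $\Xi^\kappa_{t-1}$. Call observation $t$ *foreseen* if $e_t^\kappa=0$.

Let $\mathcal G_t=\sigma(\hat\kappa,\mathcal F_t)$. By Bayes' rule, $q_t^{\hat\kappa}$ is the density of $X_t$ given $\mathcal G_{t-1}$, relative to the uniform law. Hence $e_t^{\hat\kappa}$ satisfies the assumption of Lemma 4.

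The function $q\ln q-q+1$ is nonnegative, and it is at least $q/6$ for $q\ge2$. The chain rule for mutual information therefore gives

$$\mathbb E\sum_t(1-e_t^{\hat\kappa})\le6\sum_t\mathsf I(X_t;\hat\kappa\mid O_1,\dots,O_{t-1})\le6\,\mathsf I(O_1,\dots,O_n;\hat\kappa)\le6S. \tag{A.2}$$

For each $\kappa$, enlarge $\Xi_t^\kappa$ to a state $\Sigma_t^\kappa$ by adding a record of the foreseen observations. The record holds the first $\lceil S\ell\rceil$ foreseen pairs $(X_t,\xi(O_t))$, rounded to precision $n^{-4}$, and an overflow flag. There are at most $e^\Lambda$ pairs consisting of a guess and a value of this state.

The state $\Sigma_t^\kappa$ is a function of $\Sigma_{t-1}^\kappa$ and $O_t$. Also, for fixed $\kappa$ and bounded $\mathcal F_t$-measurable $V$, independence gives

$$\mathbb E[V\mid\Sigma_t^\kappa,O_{t+1},\dots,O_n]=\mathbb E[V\mid\Sigma_t^\kappa]. \tag{A.3}$$

*Step 3: truncation.* Let $\mathrm{pc}(t)$ be the number of ones in the binary expansion of $t$, and put $\beta_t=1+\mathrm{pc}(t)/\ell\le2$. Fix $\kappa$ and $\theta$, and suppress them in the notation. Starting from $\lambda_0=1$, define

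$$\bar\lambda_t=\mathbb E\big[\lambda_{t-1}(1+e_tg(O_t))\mid\Sigma_t\big],\qquad\lambda_t=\min(\bar\lambda_t,\beta_t),\qquad\Delta_t=\bar\lambda_t-\lambda_t.$$

Induction using (A.3) shows that

$$0\le\lambda_t\le\mathbb E\Big[\prod_{r\le t}(1+e_rg(O_r))\Bigm|\Sigma_t\Big]. \tag{A.4}$$

For an interval $I$, put $G_I=\sum_{r\in I}\lambda_{r-1}e_rg(O_r)$. The variable $\lambda_r+\Delta_r-\lambda_{r-1}(1+e_rg(O_r))$ has mean zero given $\Sigma_r$. By (A.3), it also has mean zero given $\Sigma_t$ for every $t\ge r$. Summing over $p<r\le t$ yields

$$\lambda_t=\mathbb E\Big[\lambda_p+G_{(p,t]}-\sum_{p<r\le t}\Delta_r\Bigm|\Sigma_t\Big]. \tag{A.5}$$

Now obtain $p$ from $t$ by erasing its lowest binary one, and write $I_t=(p,t]$. Then $\lambda_p\le\beta_p=\beta_t-1/\ell$, whereas $\lambda_t=\beta_t$ whenever $\Delta_t>0$. Thus (A.5) gives

$$\Delta_t\le1\{\Delta_t>0\}\big(\mathbb E[G_{I_t}\mid\Sigma_t]-1/\ell\big). \tag{A.6}$$

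The intervals $I_t$ of any one length are disjoint, and their lengths are powers of two. Hence $\sum_{t\le n}|I_t|\le n\ell$.

*Step 4: one interval.* Let $I$ have length $L$. We first show that the quantities in Lemma 4 satisfy

$$a\sum_s\sqrt{\min(4\Lambda,\nu_{k,s})\,Q_{k,s}}\le k/\ell+L\rho. \tag{A.7}$$

With $x=s/k$, the expression under the root is at most

$$C\ell^5\big[\Lambda Lhk+k^2+\min(\Lambda xk^2,\ Lhkx^{-d})\big]\le C\ell^5\big[(1+\Lambda x_0)k^2+Lhk(\Lambda+x_0^{-d})\big].$$

There are $O(\ell)$ values of $s$, and $a^2(1+\Lambda x_0)\le2\ell^{-10}$. The left side of (A.7) is therefore at most

$$C\ell^{-3/2}k+C\ell^{7/2}\sqrt{kLa^2h(\Lambda+x_0^{-d})}.$$

The inequality of arithmetic and geometric means now gives (A.7).

Next, let $A\subset[N]$ be any function of $(\hat\kappa,\Sigma^{\hat\kappa}_{\max I})$. We claim that, for either sign,

$$\mathbb E\sum_{\theta\in A}\big(\pm G^{\hat\kappa}_{I,\theta}-1/\ell\big)\le L\rho+O(n^{-2}). \tag{A.8}$$

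To prove this, fix a guess $\kappa$, a nonempty deterministic set $A$, and a level $s$. Use the weights $\eta_t=\lambda^\kappa_{t-1}$ and the indicators $e_t^\kappa$, and put $c_t=\pm H_{t,A}(X_t)1\{t\in I_{A,s}\}$. Each $c_t$ is determined by $\mathcal F_{t-1}$ and $X_t$. By Hoeffding's lemma, $\exp(u\sum\xi(O_t)c_t-u^2\sum c_t^2/2)$ is a supermartingale for every $u>0$. Consequently

$$\mathbb P\Big(\sum_{t\in I}\xi(O_t)c_t>\sqrt{4\Lambda Q_{k,s}},\ \ \sum_{t\in I}c_t^2\le Q_{k,s}\Big)\le e^{-2\Lambda}.$$

Take a union bound over $s$ and over the at most $e^\Lambda$ possible pairs $(\kappa,A)$. Separately, apply Lemma 4 once, in the filtration $(\mathcal G_t)$, with the weights $\lambda_{t-1}^{\hat\kappa}$. That application requires no union bound over guesses.

Outside an event of probability $O(n^{-3}/N)$, the realized pair $(\hat\kappa,A)$ then satisfies, at every level,

$$\sum_{t\in I}\xi(O_t)c_t\le\sqrt{\min(4\Lambda,\nu_{k,s})\,Q_{k,s}}.$$

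Here the bound involving $\nu_{k,s}$ is the Cauchy–Schwarz inequality. Multiply by $a$, sum over $s$, and use (A.7). On the exceptional event, use the trivial bound $2nN$. This proves (A.8).

*Step 5: the observations that are not foreseen.* Sum (A.6) over $\theta$, multiply by $1_{E_\kappa}$, and take expectations. Both $E_\kappa$ and the set $\{\theta:\Delta^\kappa_{t,\theta}>0\}$ are determined by $(\Sigma_t^\kappa,O_{t+1},\dots,O_n)$. By (A.3), the inner conditional expectation can thus be dropped. Summing over $\kappa$ and applying (A.8), we get

$$\mathbb E\sum_\theta\Delta_{t,\theta}^{\hat\kappa}\le|I_t|\rho+O(n^{-2}).$$

Now use (A.5) with $p=0$ and $t=n$. Sum it over $A=\{\theta:\lambda^\kappa_{n,\theta}<1\}$ and integrate over $E_\kappa$; both are determined by $\Sigma_n^\kappa$. Summing over $\kappa$ and using (A.8) with the negative sign gives

$$\sum_\theta\mathbb E(1-\lambda^{\hat\kappa}_{n,\theta})_+\le N/\ell+n\rho+n\ell\rho+O(1/n)=o(N). \tag{A.9}$$

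*Step 6: the foreseen observations.* Put $U_\theta^\kappa=\prod_{t:e_t^\kappa=0}(1+g_\theta(O_t))$. Let $\underline U_\theta^\kappa$ be its infimum over all values consistent with the record, or $0$ in case of overflow. This is a function of $\Sigma_n^\kappa$. Without overflow, the Lipschitz bound in Lemma 3 gives $\underline U_\theta^\kappa\ge(1-O(n^{-2}))U_\theta^\kappa$.

Let $\mathcal T$ be the set of foreseen times for $\hat\kappa$. By (A.2), overflow has probability at most $6/\ell$. In its absence, Lemma 3 and (A.1) give

$$\sum_\theta\sum_{t\in\mathcal T}g_\theta(O_t)^2\lesssim S\ell a^2hN=o(N).$$

Let $A=\{\theta:\sum_{t\in\mathcal T}g_\theta(O_t)<0\}$. Apply Lemma 4 in the filtration $(\mathcal F_t)$, with $I=[n]$, $e_t\equiv1$ and $\eta_t\equiv1$. Its conclusion holds for all sets simultaneously, so it applies to this $A$. Without overflow $|\mathcal T|\le\Lambda$, so Cauchy–Schwarz at each level and (A.7) show that, with probability $1-o(1)$,

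$$\sum_\theta\Big(-\sum_{t\in\mathcal T}g_\theta(O_t)\Big)_+\le a\sum_{t\in\mathcal T}|H_{t,A}(X_t)|\le N/\ell+n\rho=o(N).$$

Since $1-U\le-\ln U$, and $\ln(1+g)\ge g-g^2$ for $|g|\le1/2$, we conclude that

$$\sum_\theta\mathbb E(1-\underline U_\theta^{\hat\kappa})_+=o(N). \tag{A.10}$$

*Step 7: conclusion.* The full likelihood ratio is $U_\theta^\kappa\prod_t(1+e_t^\kappa g_\theta(O_t))$. By (A.4), every state value $\zeta$ therefore satisfies

$$P_\theta^n(\Sigma_n^\kappa=\zeta)\ge\lambda_{n,\theta}^\kappa(\zeta)\,\underline U_\theta^\kappa(\zeta)\,P_0^n(\Sigma_n^\kappa=\zeta).$$

The events $\{\Sigma_n^\kappa=\zeta\}$ contained in $E_\kappa$ partition the sample space as $\kappa$ and $\zeta$ vary. Each of them determines the learner's final state. Hence

$$\mathrm{TV}_\theta\le\mathbb E(1-\lambda_{n,\theta}^{\hat\kappa}\underline U_\theta^{\hat\kappa})_+\le\mathbb E(1-\lambda_{n,\theta}^{\hat\kappa})_++\mathbb E(1-\underline U_\theta^{\hat\kappa})_+.$$

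The proposition follows from (A.9) and (A.10). ∎

### A.3 Proof of Theorem 2

We prove each of the three terms separately. Each time we bound a Bayes risk, so we may fix the learner's seed.

Let $A$ be a uniform $k$-subset of $[N]$, and put $f_A=\alpha\sum_{\theta\in A}\phi_\theta$. We require

$$1\le k\le N/6,\qquad\alpha k\le ch.$$

Then $f_A\in\mathcal V$ and $|f_A|\le1/2$. Let $Y\in\{-1,1\}$ have conditional mean $f_A(X)$. Let $\hat A$ be a $k$-subset for which $f_{\hat A}$ is closest to $\hat f$. By Lemma 3,

$$\|\hat f-f_A\|^2\ge\tfrac14\|f_{\hat A}-f_A\|^2\gtrsim\alpha^2h\,(k-|\hat A\cap A|).$$

So the risk is at least $ck\alpha^2h$ whenever $\mathbb E|\hat A\cap A|\le3k/4$.

Write $A=A_0\cup\{\theta\}$, where $A_0$ is a uniform $(k-1)$-subset and $\theta$ is uniform outside it. Given $A_0$, let $P_0$ be the law with regression function $f_{A_0}$. The law with regression function $f_A$ is then the law $P_\theta$ of Section A.2, with

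$$a=2\alpha,\qquad\xi=\frac{Y}{2(1+Yf_{A_0}(X))}.$$

If $\sum_\theta\mathrm{TV}_\theta\le N/3$ for every $A_0$, then $|\hat A|=k$ implies

$$\frac{\mathbb E|\hat A\cap A|}k=\mathbb P(\theta\in\hat A)\le\frac{k+N/3}{N-k}\le\frac35. \tag{A.11}$$

*The noise term.* Take $k=\lfloor N/6\rfloor$ and $\alpha=ch/N$, so that $k\alpha^2h\asymp h^{d+3}$. The Kullback–Leibler divergence of $P_\theta^n$ from $P_0^n$ is $O(n\alpha^2h)=O(nh^{2d+3})$. For $h=cn^{-1/(2d+3)}$, Pinsker's inequality and (A.11) give the first term.

*The storage term.* Keep these choices of $k$ and $\alpha$, and take $h=cM^{-1/d}$. The set $\hat A$ has at most $2^M$ possible values. Hoeffding's inequality for sampling without replacement gives

$$\mathbb P(|\hat A\cap A|>k/2)\le2^Me^{-2k/9}\le1/4.$$

This gives the second term.

*The search term.* Let $d\ge4$ and $MT\le S\le n$. (If $MT>n$, the search term is dominated by the noise term.) Put

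$$h=\max(h_1(n,S),h_2(n,S)),\qquad\alpha_0=(nSh^{d+1})^{-1/2},\qquad k=\lfloor h/\alpha_0\rfloor,\qquad\alpha=\alpha_0\ell^{-13d-12}.$$

Then $n^{-1/d}\le h\le n^{-1/(d+3)}$. Since $h\ge h_1$, we have $\alpha_0\le h$ and $k\ge1$. Both $h_1$ and $h_2$ satisfy $nSh_i^{2d}\le1$, so $k\le h^{(3-d)/2}\le N/6$. Moreover,

$$n\alpha_0^2h^{d+1}S=1,\qquad n\alpha_0^2h^{d+1}(S\alpha_0^2)^d=\frac{(nh^{d+1})^{-d}}S\le1,\qquad S\alpha_0^2h=\frac1{nh^d}\le1,$$

where the middle inequality uses $h\ge h_2$.

Thus (A.1) holds for every $a\le\ell\alpha$. By Proposition 4, (A.11) and (2.1), the risk is at least

$$ck\alpha^2h\ge\ell^{-C}\alpha_0h^2=\ell^{-C}\Psi(n,S).$$

Taking $S=MT$ proves the theorem for binary labels.

*Gaussian errors.* The first two terms are proved in the same way. For the third, put $u=\alpha\phi_\theta(X)$ and $\varepsilon=Y-f_{A_0}(X)$. The true likelihood ratio is now $e^{u\varepsilon-u^2/2}$.

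Apply Proposition 4 with $a=\ell\alpha$ and $\xi=\ell^{-1}\varepsilon1\{|\varepsilon|\le\ell\}$. The density of $P_\theta$ relative to $P_0$ is at least $1/2$, and

$$\mathbb E_0\big[(e^{u\varepsilon-u^2/2}-1-u\varepsilon)^2\mid X\big]=e^{u^2}-1-u^2\le u^4.$$

So the $\chi^2$-divergence of the true law from $P_\theta$ is $O(\alpha^4h+e^{-\ell^2/4})$. Their $n$-fold products are therefore $o(1)$ apart in total variation, provided that

$$n\alpha_0^4h=(nS^2h^{2d+1})^{-1}\le1.$$

For $d=4$, this follows from $h\ge h_1$ when $S\ge n^{2/5}$. For $d\ge5$, it follows from $h\ge h_2$ when $S\ge n^{d^2/(2d^2-1)}$, and in particular when $S\ge n^{0.52}$. In these cases (A.11) still applies. ∎

### A.4 Proof of Corollary 3

The two branches of $\Psi(n,S)$ equal $n^{-(d+3)/(2d+3)}$ at $S=W^{d/3}$ and $S=W^{2(d^2-3)/(d^2+3)}$, respectively. For $d\ge4$, the smaller exponent is $\gamma_d>1$. The storage term equals the classical rate at $M=W$. Parts 1 and 2 now follow from Theorems 1 and 2. For Gaussian errors, note that $W^{\gamma_d}$ equals $n^{16/33}$ when $d=4$ and is at least $n^{55/91}$ when $d\ge5$. These exponents exceed $2/5$ and $0.52$, respectively.

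For part 3, we may assume $n\le\epsilon^{-d}$, so that $\ell\lesssim\log(1/\epsilon)$. Theorem 2 gives $\Psi(n,\epsilon^{-\beta})\le\ell^C\epsilon$. Hence $n\ge\ell^{-C}\epsilon^{-\chi}$, where

$$\chi=\min\Big\{\frac{d+3}3-\beta,\ \frac{d+1}2-\frac{\beta(d^2+3)}{4d}\Big\}.$$

Both entries are affine in $\beta$, and both are at least $(2-\beta)d/4$ at $\beta=1$ and at $\beta=2$. ∎

## Appendix B. Supporting Lemmas

### B.1 Proof of Lemma 1

We have $|(z^{(j)}-z)\cdot\tilde x|\le C2^{-j}$. Where $|z\cdot\tilde x|>C2^{-j}$, the ReLU is linear on the range of $z^{(j)}\cdot\tilde x$, so unbiasedness gives $\sigma_z^j(x)=\sigma_z(x)$. Elsewhere the difference is $O(2^{-j})$.

For $z\in\mathcal Z$ and $u>0$, we have $\mathbb P(|z\cdot\tilde X|\le u)\lesssim u$. Indeed, either the first $d$ coordinates of $z$ have Euclidean norm at least $1/2$, or $|z\cdot\tilde x|\ge1/2$ throughout $\Omega$. The support and norm bounds follow.

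Rounding to level $j$ and then to level $j-1$ has the same law as rounding directly to level $j-1$. Hence $\sigma_z^j-\sigma_z^{j-1}=\mathbb E\,\psi_{j,z^{(j)}}$. Write $g=\int\sigma_z\,d\pi$ with $\|\pi\|_{\rm TV}\le2$. Since $\sigma_z^J\in\mathcal H$,

$$\|\Pi^\perp g\|^2=\int\langle\Pi^\perp g,\sigma_z-\sigma_z^J\rangle\,d\pi\le2\sum_{J<j\le J'}\max_z|\langle g,\Pi^\perp\psi_{j,z}\rangle|+C2^{-3J'/2}\|\Pi^\perp g\|.$$

The last term is at most $\frac12\|\Pi^\perp g\|^2+C2^{-3J'}$. Rearranging and adding $\|\Pi g\|^2$ gives (2.2). ∎

### B.2 Proof of Lemma 2

By Lemma 1, some $\varrho\asymp D^{-3/(2d)}$ bounds the norms of all tests and of all $\Pi^\perp\sigma_z$. Note that $\varrho^2\asymp D\delta_0$.

First we build an $L_2$ net. For $f\in\mathcal V$, the function $\Pi^\perp f$ is the mean of a random element equal to $0$ or to some $\pm\Pi^\perp\sigma_z$. An average of $D$ independent copies has mean squared error at most $\varrho^2/D$. Round the $D$ parameters to a $1/n$-net of $\mathcal Z$. Round $\Pi f$ to a $1/n$-net of a bounded ball in $\mathcal H$, which has dimension $O(D)$. This gives a net of $\mathcal V$ with squared radius $O(\delta_0)$ and log-cardinality $O(D\ell)$.

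Start from the net point $g$ for $f$. As long as some test has $|\langle f-g,\psi\rangle|>\delta_0$, add $\pm(\delta_0/\varrho^2)\psi$ to $g$, with the sign of that inner product. Each step decreases $\|f-g\|^2$ by at least $\delta_0^2/\varrho^2$. The process therefore ends after $O(\varrho^2/\delta_0)=O(D)$ steps, with at most $n^C$ choices at each step. Take $\mathcal N$ to be the set of all possible outcomes. ∎

### B.3 Proof of Lemma 3

Fix a nonzero $\Phi\in C_c^\infty(-1,1)$ whose $d$-th derivative $\phi$ satisfies $|\phi|\le1$. Let $K\ge5$ be a large constant. Let $\omega$ range over a maximal $Kh$-separated subset of a spherical cap of angular radius $\pi/8$, and let $b$ range over $Kh\mathbb Z\cap[-1/4,1/4]$. For $\theta=(\omega,b)$, put

$$\phi_\theta(x)=\phi\big((\omega\cdot x-b)/h\big),\qquad B_\theta=\{x\in\Omega:|\omega\cdot x-b|\le h\}.$$

Then $N\asymp h^{-d}$. Slabs with the same direction are disjoint, so $\mu_A\lesssim h^{1-d}\asymp hN$.

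*Property 1.* We have $\phi_\theta(x)=h^{-2}\int(\omega\cdot x-v)_+\,\phi''((v-b)/h)\,dv$. This representation has total mass $O(1/h)$.

*Property 2.* Let $\chi$ be a fixed smooth, compactly supported function with $0\le\chi\le1$ and $\chi=1$ on $\Omega/2$. Consider the Gram matrix with entries $\int\chi\phi_\theta\phi_{\theta'}$. Its diagonal entries are of order $h$. Its off-diagonal entries with the same direction vanish.

Suppose that $\omega'$ makes an angle $\vartheta>0$ with $\omega$. Choose orthonormal coordinates in which $\omega\cdot x=y_1$ and $\omega'\cdot x=y_1\cos\vartheta+y_2\sin\vartheta$. Integrating by parts $d$ times in $y_2$ gives

$$\sum_{b'}\Big|\int\chi\phi_\theta\phi_{(\omega',b')}\Big|\le\Big(\frac h{\sin\vartheta}\Big)^d\int|\partial_{y_2}^d\chi|\,|\phi_\theta|\sum_{b'}\Big|\Phi\Big(\frac{\omega'\cdot x-b'}h\Big)\Big|\lesssim h\Big(\frac h\vartheta\Big)^d.$$

There are $O(2^{i(d-1)})$ directions at distance between $2^iKh$ and $2^{i+1}Kh$ from $\omega$. The off-diagonal row sums are therefore $O(hK^{-d})$. For large $K$, all eigenvalues are of order $h$. Apply this once with $\chi\le1_\Omega$ and once with $\chi\ge1_\Omega$.

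*Property 3.* Oberlin and Stein (1982) proved that, for $d\ge2$, the Radon transform is bounded from $L_{(d+1)/d}(\mathbb R^d)$ to $L_{d+1}(\mathbb S^{d-1}\times\mathbb R)$. By duality, $R^*F(x)=\int F(\omega,\omega\cdot x)\,d\omega$ satisfies

$$\|R^*F\|_{L_{d+1}(\mathbb R^d)}\lesssim\|F\|_{L_{(d+1)/d}(\mathbb S^{d-1}\times\mathbb R)}.$$

Let $F$ be the indicator of the union of the disjoint boxes $\{(\omega',b'):|\omega'-\omega|\le h,\ |b'-b|\le2h\}$, over $(\omega,b)\in A$. This union has measure $O(|A|h^d)$, and $R^*F\gtrsim h^{d-1}\mu_A$ on $\Omega$. Hence

$$h^{d^2-1}\,\mathbb E\mu_A(X)^{d+1}\lesssim(|A|h^d)^d,$$

which is the claim. ∎

### B.4 Proof of Lemma 4

If $J_t$ are adapted indicators with conditional means $p_t$, then $\exp(\sum J_t-2\sum p_t)$ is a supermartingale. Thus

$$\mathbb P\Big(\sum_{t\in I}J_t>2\sum_{t\in I}p_t+y\Big)\le e^{-y}. \tag{B.1}$$

Fix $k$, $s$, and a threshold $v=2^i$, $i\in\mathbb Z$, with $1/n\le v\le2\min(k,s)$. Put $r=\lceil C\ell ks/v^2\rceil$. For a list $\boldsymbol\theta=(\theta_1,\dots,\theta_r)\in[N]^r$, define

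$$H_t^{\boldsymbol\theta}=\frac kr\sum_i\eta_{t,\theta_i}\phi_{\theta_i},\qquad\mu^{\boldsymbol\theta}=\frac kr\sum_i1_{B_{\theta_i}},\qquad V_t^{\boldsymbol\theta}=\{|H_t^{\boldsymbol\theta}|>v/2,\ \mu^{\boldsymbol\theta}\le2s\}.$$

The sets $V_t^{\boldsymbol\theta}$ are predictable. Apply (B.1) with $y=Cr\ell$, and take a union bound over $k,s,v$ and all lists. With probability at least $1-n^{-3}/(2N)$, all of them satisfy

$$\sum_{t\in I}e_t1\{X_t\in V_t^{\boldsymbol\theta}\}\le4\sum_{t\in I}P_X(V_t^{\boldsymbol\theta})+Cr\ell, \tag{B.2}$$

where $P_X$ is the uniform law.

Fix an outcome on which this holds, and fix $A$ with $|A|=k$. Draw the entries of the list independently and uniformly from $A$. At a point $x$, each summand $k\eta_{t,\theta_i}\phi_{\theta_i}(x)$ has mean $H_{t,A}(x)$, absolute value at most $2k$, and second moment at most $4k\mu_A(x)$. Also $rs/k\ge C\ell/4$. By the Bernstein and Chernoff inequalities, each of the following events has probability at most $1/(4n)$ over the list:

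- $|H_t^{\boldsymbol\theta}(x)-H_{t,A}(x)|>v/4$, when $\mu_A(x)\le4s$;
- $\mu^{\boldsymbol\theta}(x)>2s$, when $\mu_A(x)\le s$;
- $\mu^{\boldsymbol\theta}(x)\le2s$, when $\mu_A(x)>4s$.

Consequently, $x\in V_t^{\boldsymbol\theta}$ with probability at least $1/2$ if $|H_{t,A}(x)|>v$ and $\mu_A(x)\le s$. This probability is at most $1/n$ if $|H_{t,A}(x)|\le v/4$.

Average (B.2) over the list. Chebyshev's inequality and the bound $\|H_{t,A}\|^2\lesssim hk$ from Lemma 3 give

$$\#\{t\in I_{A,s}:|H_{t,A}(X_t)|>v\}\lesssim(Lhk+\ell^2ks)/v^2.$$

On $I_{A,s}$ we have $|H_{t,A}(X_t)|\le2\min(k,s)$. Values below $2/n$ contribute at most $4/n$ to the sum of squares. Multiplying the last display by $4v^2$ and summing over the $O(\ell)$ thresholds proves the first assertion.

For the second assertion, repeat the argument with $r=\lceil C\ell k/s\rceil$ and $V^{\boldsymbol\theta}=\{\mu^{\boldsymbol\theta}>s/4\}$. A point belongs to this set with probability at least $1/2$ if $\mu_A>s/2$, and with probability at most $1/n$ if $\mu_A\le s/8$. Hence

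$$|I_{A,s}|\lesssim L\,P_X(\mu_A>s/8)+\ell^2k/s.$$

Markov's inequality and property 3 of Lemma 3 complete the proof. ∎
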